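\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\sM}{\mathsf M}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sv}{\mathsf v}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Wc}{\mathcal W}

\begin{document}

\title[Critical drift among Poissonian obstacles]{Brownian motion at the critical drift among Poissonian obstacles of infinite range, in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

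\begin{abstract}
We study a Brownian motion with constant drift in $\Rb^d$ which is conditioned, in the annealed sense, to survive up to time $t$ among Poissonian obstacles. Kolb and Savov showed that for hard obstacles on the line this motion is diffusive at the critical drift. We prove, under an integrability condition, that impenetrable obstacles on the line are the only case in which it is not ballistic. In every other case the phase transition is of first order. At a critical drift $h$ the survival probability is then asymptotic to a constant times $e^{-|h|^2t/2}$, the motion has a non-zero velocity, and the conditioned laws converge to a regenerative process. The obstacles may be hard or soft, random, and of infinite range. For $d\ge2$ we cover the shapes $1\wedge|x|^{-\alpha}$ for all $\alpha>d$ and balls whose radius has a finite $d$-th moment, which is the whole range in which these models exist. For $d=1$ the condition becomes $\alpha>2$, and we show that this is sharp. For bounded obstacles in $d\ge2$ we also prove an invariance principle.
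\end{abstract}

\maketitle

\section{Introduction}
Brownian motion among Poissonian obstacles is one of the basic models of motion in a random medium, see \cite{Sz98}. We work with the following version. Let $\mu$ be the law of a jointly measurable random function $W:\Rb^d\to[0,\infty]$, the \emph{shape}, which almost surely does not vanish almost everywhere. The obstacles $(y_i,W_i)$ form a Poisson process with intensity $\Lambda=\nu\,dy\otimes\mu$, where $\nu>0$. A Brownian particle with drift $h\in\Rb^d$ is killed at rate $V=\sum_iW_i(\cdot-y_i)$. A shape which is infinite on a ball and zero elsewhere describes a hard obstacle.

Let $X$ be a standard Brownian motion from $0$, with law $P$ and expectation $E$. For a set of times $J$ put
\[
\Phi(J)=\int\Big(1-e^{-\int_JW(X_s-y)\,ds}\Big)\,d\Lambda(y,W),\qquad \Phi_t=\Phi([0,t]).
\]
By Girsanov's theorem, the averaged probability to survive up to time $t$ is $e^{-|h|^2t/2}Z_t(h)$ and the law of the path given survival is $\Qb^h_t$, where
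\[
Z_t(h)=E\big[e^{h\cdot X_t-\Phi_t}\big],\qquad d\Qb^h_t=Z_t(h)^{-1}e^{h\cdot X_t-\Phi_t}\,dP .
\]
The free energy
\begin{equation}\label{eq:F}
F(h)=\lim_{t\to\infty}t^{-1}\log Z_t(h)
\end{equation}
vanishes on a compact convex neighbourhood $K$ of the origin and is positive elsewhere. This phase transition was predicted in \cite{GP82} and proved for hard balls in \cite{EL87}. For compactly supported obstacles Sznitman \cite{Sz95a} identified $K$ in terms of the annealed Lyapunov exponents. Drifts in $\partial K$ are called \emph{critical}. Large deviation estimates show that the motion is sub-ballistic inside $K$ and has linear displacement outside $K$, but they do not decide the critical case.

For hard intervals on the line $\Phi_t$ equals, up to a constant, $\nu$ times the length $C_t$ of the range. In this case \cite{EL87}
\begin{equation}\label{eq:EL}
\lim_{t\to\infty}t^{-1}\log E\big[e^{hX_t-\nu C_t}\big]=\tfrac12(|h|-\nu)_+^2 .
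\end{equation}
The subcritical path measure was found by Povel \cite{P95}, and the critical one by Kolb and Savov.

\begin{theorem}[\cite{KS}]\label{t:KS}
Let $d=1$, $\Phi_t=\nu C_t$ and $|h|=\nu$. Then $Z_t(h)\sim1/(h^2t)$. Under $\Qb^h_t$ the variable $X_t/\sqrt t$ has a non-degenerate limit law, and $X$ converges to a mixture of three-dimensional Bessel processes.
\end{theorem}

Kolb and Savov stress that this differs from the known lattice models, most of which are ballistic at criticality. One is led to ask what the critical Brownian model does for other obstacles and in other dimensions, and which feature is responsible for Theorem \ref{t:KS}. We answer both questions. Under an integrability condition which allows obstacles of infinite range, the critical motion is ballistic unless $d=1$ and no obstacle can be crossed.

\begin{remark}
The proof of Theorem \ref{t:KS} rests on explicit eigenfunction expansions, which are not available here. Our method is to join time steps by random bonds in such a way that $Z_n(h)$ becomes an exact renewal sequence. An entropy argument then shows that this renewal sequence is positive recurrent.
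\end{remark}

\subsection{Comparison with existing literature on self-attractive paths}
The closest results concern random walks on $\mathbb Z^d$ with an on-site attraction, such as the one produced by an i.i.d.\ potential. For $d\ge2$ Ioffe and Velenik \cite{IV12} proved a law of large numbers with non-zero speed and a central limit theorem at critical drifts, as well as analyticity of $\partial K$. This confirmed the first-order transition predicted in \cite{MG02}. They had treated supercritical drifts in \cite{IV08}. Independently, Kosygina and Mountford \cite{KM12} showed that annealed crossing times grow linearly, for $d\ge2$ and for soft potentials in $d=1$. For the subcritical phase see \cite{Se03,DFSX20}.

For bounded obstacles our theorems are the Brownian counterparts of these lattice results, and we have not found them in the literature. The main step beyond \cite{IV12,KM12} is the infinite range. The renewal structures of those papers are built from points where the path splits into spatially separated parts, which then do not interact. For the shape $1\wedge|x|^{-\alpha}$, studied without drift in \cite{Fu13}, or for balls of unbounded radius, any two parts of the path interact. For such correlated media we know of no earlier law of large numbers with non-zero speed, on the lattice or in the continuum, even at supercritical drifts.

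Several ingredients have precedents. Expanding an attractive interaction into random time intervals to obtain a renewal process was introduced for the polaron by Mukherjee and Varadhan \cite{MV20} and developed by Betz and Polzer \cite{BP22}. Those papers treat pair interactions which decay in time. Our $\Phi$ is not a pair interaction and has no decay in time, so both the expansion and the proof of recurrence are different. The use of lattice animals goes back to \cite{Sz95b}, and the insertion of obstacles into a void appears in \cite{KM12}. Our planar estimate is a variant of the Cranston--McConnell inequality \cite{CM83}.

The paper is organized as follows. Section \ref{s:results} states the results. Section \ref{s:proofs} constructs the renewal structure and deduces the theorems from three propositions. Two of these are proved in section \ref{s:stat}, using an inequality for $F$ in dimensions one and two which is deferred to section \ref{s:low}. The third is proved in section \ref{s:height}.

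\section{Main Results}\label{s:results}
\subsection{Notation and conventions}
We write $B(x,r)$ for a closed ball, $B_r=B(0,r)$, and $\Fc_t=\sigma(X_s:s\le t)$. Integrals with respect to a measure $Q$ are written $Q[\cdot]$. Positive constants $c,C$ may change from line to line. Except in Theorem \ref{t:sharp} we assume the following.

\medskip\noindent\textbf{(H)} \emph{There are a random radius $R=R(W)$ with $\mu[R^d]<\infty$ and a bounded non-increasing function $w\ge0$ such that}
\[
W(x)\le w(|x|)\quad\text{for }|x|>R,\qquad\qquad\int_0^\infty r^{\max(d-1,1)}\,w(r)\,dr<\infty .
\]
No regularity or symmetry of $W$ is needed. For $d\ge2$ the condition cannot be weakened in the standard examples. If $W=w(|\cdot|)$ is not integrable, or if the obstacles are hard balls of radius $R$ with $\mu[R^d]=\infty$, then $V\equiv\infty$.

We call the model \emph{exceptional} if $d=1$ and $\mu$-almost no shape is locally integrable. This says that Brownian motion cannot cross any obstacle. We put
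\[
\Dc=\Rb^d\setminus\operatorname{int}K\ \text{ in the non-exceptional case},\qquad \Dc=\Rb\setminus K\ \text{ in the exceptional case}.
\]
Thus for $d\ge2$ the set $\Dc$ consists of all critical and supercritical drifts.

\subsection{Asymptotics of the survival probability}
\begin{theorem}\label{t:Z}
For every $h\in\Dc$ there is $C(h)\in(0,1]$ such that $Z_t(h)\sim C(h)e^{tF(h)}$ as $t\to\infty$. In particular, in the non-exceptional case the survival probability at a critical drift is asymptotic to $C(h)e^{-|h|^2t/2}$.
\end{theorem}

\subsection{End point limiting behaviour}
\begin{theorem}\label{t:LLN}
For every $h\in\Dc$ there is $v(h)\in\Rb^d$ with $h\cdot v(h)>0$ such that, as $t\to\infty$,
\[
t^{-1}\sup_{s\le t}|X_s-sv(h)|\to0\quad\text{in $\Qb^h_t$-probability.}
\]
\end{theorem}

\begin{theorem}\label{t:CLT}
Let $d\ge2$ and suppose that all shapes vanish outside a fixed ball. For every $h\in\Dc$ the law of $\big(t^{-1/2}(X_{st}-stv(h))\big)_{s\le1}$ under $\Qb^h_t$ converges weakly in $C([0,1],\Rb^d)$ to that of a centred Brownian motion with positive definite covariance.
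\end{theorem}

\begin{remark}
Let $d\ge2$ and let $\mu$ be rotation invariant, with obstacles of any range. Given $|X_t|=r$, the direction $e=X_t/r$ has density proportional to $\exp(rh\cdot e)$. Hence Theorem \ref{t:LLN} shows that the component of $X_t/\sqrt t$ orthogonal to $h$ is asymptotically Gaussian, with variance $|v(h)|/|h|$ per coordinate. We do not prove a central limit theorem in the direction of $h$ for unbounded obstacles or for $d=1$.
\end{remark}

\subsection{Limiting process}
\begin{theorem}\label{t:Q}
For every $h\in\Dc$ there is a law $\Qb^h_\infty$ such that $\Qb^h_t\to\Qb^h_\infty$ in total variation on each $\Fc_s$. It is the law of a concatenation of i.i.d.\ paths whose duration and diameter have finite mean, and $X_t/t\to v(h)$ almost surely under $\Qb^h_\infty$.
\end{theorem}

\subsection{The order of the phase transition}
\begin{theorem}\label{t:order}
\textup{(i)} In the non-exceptional case the transition is of first order. The function $F$ is $C^1$ outside $K$ with $\nabla F=v$, and for every $h\in\partial K$
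\[
\lim_{s\downarrow1}\nabla F(sh)=v(h)\ne0 .
\]
For $d\ge2$ the body $K$ is strictly convex with $C^1$ boundary, and $v(h)$ is an outer normal at $h$.

\textup{(ii)} In the exceptional case $F(h)=\frac12(|h|-\nu)_+^2$. For $|h|=\nu$ we have $Z_t(h)=O(1/t)$ and $X_t/t\to0$ in $\Qb^h_t$-probability.
\end{theorem}

For $d=1$ and $W=1\wedge|x|^{-\alpha}$ the model exists when $\alpha>1$, and Theorem \ref{t:order} gives a first-order transition at every intensity when $\alpha>2$. This threshold is sharp.

\begin{theorem}\label{t:sharp}
Let $d=1$, $W=1\wedge|x|^{-\alpha}$ with $1<\alpha\le2$, and $\nu<1/3$. Then
\[
\tfrac12(|h|-\nu)_+^2\le F(h)\le2(|h|-\nu)_+^2 .
\]
In particular the transition is continuous.
\end{theorem}

\section{Proofs}\label{s:proofs}
\subsection{Elementary estimates}\label{ss:elem}
The set function $\Phi$ is monotone and subadditive, and it depends only on the increments of $X$. We write $\Phi[a,b]=\Phi([a,b])$ and call $\xi_i=(X_{i-1+s}-X_{i-1})_{s\le1}$ the $i$-th \emph{step}. Let $N_i-1$ be the number of successive displacements of size one during this step. Then $X[i-1,i]$ is covered by $N_i$ unit balls and lies in $B(X_{i-1},N_i)$. Under $P$ the variable $N_i$ has all exponential moments. With $\|w\|=\int w(|x|)dx$, assumption (H) gives
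\begin{equation}\label{eq:step}
\Phi[i-1,i]\le\nu N_i\,\mu\big[|B_{R+1}|\big]+\nu\|w\|\le CN_i .
\end{equation}
Subadditivity gives $Z_{s+t}\ge Z_sZ_t$. So the limit \eqref{eq:F} exists, it is convex and at most $|h|^2/2$, and
\begin{equation}\label{eq:sup}
Z_t(h)\le e^{tF(h)} .
\end{equation}
By the Cauchy--Schwarz inequality $e^{|h|^2/4}\le Z_1(h)E[e^{\Phi_1}]$, so $F(h)\to\infty$ as $|h|\to\infty$. If the path stays in $B_r$, then
\[
\Phi_t\le\nu\mu\big[|B_{R+r}|\big]+\nu\int1\wedge\big(tw((|y|-r)_+)\big)\,dy=o(t).
\]
Hence $F\ge-C/r^2$ for every $r$, that is $F\ge0$. So far only $\|w\|<\infty$ and $\mu[R^d]<\infty$ have been used. We also note that, by Jensen's inequality, for any function $g\ge0$ of one step
\begin{equation}\label{eq:jensen}
\Qb^h_n\Big[\sum_{i\le n}g(\xi_i)\Big]\le n\log E\big[e^{g(\xi_1)+h\cdot X_1}\big]-\log Z_n(h).
\end{equation}

Let $\Wc_r$ be the class of shapes with $R\le r$ and $|\{x\in B_r:W(x)\ge1/r\}|\ge1/r$. Then $\mu(\Wc_r)\uparrow1$. Fix $A\ge1$ with $\mu(\Wc_A)>0$ and call obstacles with shape in $\Wc_A$ \emph{standard}. In the non-exceptional case with $d=1$ we require in addition $\int(1+|x|)W(x)dx\le A$. By (H), standard shapes still have positive probability if $A$ is large. Let $V_0$ be the potential of the standard obstacles. We shall use the following fact.

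\medskip\noindent\textbf{(K)} \emph{If $(y,W)$ is standard, a Brownian motion started in $B(y,2A)$ and killed at rate $1\wedge W(\cdot-y)$ dies before leaving $B(y,3A)$ with probability at least $c$.}

\medskip\noindent Indeed, the time which the free motion spends in $y+\{x\in B_A:W(x)\ge1/A\}$ before this exit has first moment bounded below and second moment bounded above.

Tile $\Rb^d$ by closed cubes of large side $\ell_0$, called \emph{cells}, one of them centred at $0$. Cells are adjacent if they meet. A cell is \emph{occupied} if its interior contains $B(y,A)$ for some standard obstacle $(y,W)$, and \emph{vacant} otherwise. A \emph{block} is an occupied cell or a connected component of vacant cells. Let $\Ac_t$ be the number of cells in the blocks met by $X[0,t]$. We write $\Eb$ for the expectation over the obstacles.

\begin{lemma}\label{l:animal}
If $\ell_0$ is large, all blocks are almost surely finite, and for some $c>0$
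\[
\sup_t\,\Eb E\Big[\exp\Big(c\Ac_t-\int_0^t1\wedge V_0(X_s)\,ds\Big)\Big]<\infty .
\]
\end{lemma}
\begin{proof}
Cells are vacant independently, with a probability $p$ which tends to $0$ as $\ell_0\to\infty$. For a finite set of cells let $\Delta$ be the number of vacant cells minus the number of occupied ones. If the set has $n$ cells, then $\Eb[p^{-\Delta/2}]\le(2\sqrt p)^n$. There are at most $C^n$ connected sets of $n$ cells containing the cell of the origin. Hence, for small $p$, the supremum $\Delta^*$ of $\Delta$ over all finite connected sets containing that cell satisfies $\Eb[e^{\Delta^*}]<\infty$. In particular blocks are finite. Moreover $\Ac_t\le2O_t+\Delta^*$, where $O_t$ counts the occupied cells met by $X[0,t]$.

Wait until the particle is in an occupied cell, let it move a distance $5\sqrt d\,\ell_0$, and repeat. Each such move meets at most $C$ cells, and by (K) it is survived with probability at most $1-c$. So the probability to survive up to time $t$ with $O_t>k$ decays exponentially in $k$, uniformly in $t$ and in the obstacles. The lemma follows.
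\end{proof}

Since $\sup_{s\le t}|X_s|\le C\Ac_t$, the lemma shows that $Z_t(h)$ is bounded for small $h$. Thus $K=\{F=0\}$ is a compact convex neighbourhood of $0$. Distinguishing whether or not the path leaves the ball of radius $t^{1/3}$, we also obtain
\begin{equation}\label{eq:Z0}
Z_t(0)\le Ce^{-ct^{1/3}} .
\end{equation}

\subsection{The renewal structure}
For an obstacle $(y,W)$ put $a_i=1-\exp\big(-\int_{i-1}^iW(X_s-y)ds\big)$, and for $i<j$ put
\[
b_{ij}=\int a_ia_j\prod_{i<k<j}(1-a_k)\,d\Lambda\ \ge0 .
\]
This depends only on the steps $\xi_i,\dots,\xi_j$. Consider independent trials with success probabilities $a_i$. The number of successes minus the number of pairs of consecutive successes is the indicator that there is a success. Taking expectations and integrating over $\Lambda$ gives
\begin{equation}\label{eq:expand}
\Phi_n=\sum_{i=1}^n\Phi[i-1,i]-\sum_{1\le i<j\le n}b_{ij}.
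\end{equation}
Given the path, declare each \emph{bond} $(i,j)$ open with probability $1-e^{-b_{ij}}$, independently. A \emph{configuration} consists of the steps and the open bonds. An integer $k$ is a \emph{cut} if no open bond has $i\le k<j$.

Fix $h\in\Rb^d$. Let $\sM_n$ be the measure on configurations of $n$ steps whose path marginal is $e^{h\cdot X_n-nF(h)-\Phi_n}dP$ and whose bonds are drawn as above. By \eqref{eq:expand}, its density with respect to $P$ and the counting measure on sets of bonds is
\[
\prod_{i=1}^ne^{h\cdot(X_i-X_{i-1})-F(h)-\Phi[i-1,i]}\prod_{(i,j)\text{ open}}\big(e^{b_{ij}}-1\big).
\]
This factorizes at every cut. A \emph{piece} of duration $n$ is a configuration of $n$ steps with no cut in $\{1,\dots,n-1\}$. Let $\mathsf f$ be the sum over $n\ge1$ of the restrictions of $\sM_n$ to pieces, and let $f_n$ be the mass of the pieces of duration $n$. Then $f_1>0$, and the total masses $u_n=e^{-nF(h)}Z_n(h)$ satisfy $u_0=1$ and $u_n=\sum_{k=1}^nf_ku_{n-k}$. Since $u_n\le1$ by \eqref{eq:sup},
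\begin{equation}\label{eq:defect}
\sum_nf_n\le1\qquad\text{for every }h\in\Rb^d .
\end{equation}
The following result is the heart of the paper.

\begin{proposition}\label{p:rec}
If $h\in\Dc$, then $\sum_nf_n=1$ and $m:=\sum_nnf_n<\infty$.
\end{proposition}

For $h\in\Dc$ let $\sP$, with expectation $\sE$, be the law of an infinite concatenation of independent pieces with law $\mathsf f$. Let $\tau$ be the duration of the first piece. Then $\sM_n=\sP(\,\cdot\,;n\text{ is a cut})$ on the first $n$ steps.

\subsection{Proof of Theorems \ref{t:Z}, \ref{t:LLN} and \ref{t:Q}}\label{ss:main}
We first treat integer times. By the renewal theorem $u_n\to1/m$. This is Theorem \ref{t:Z}, and it gives
\begin{equation}\label{eq:dom}
\Qb^h_n\le C\,\sP\quad\text{on }\Fc_n .
\end{equation}
Let $\tau(k)$ be the first cut which is at least $k$, and put $u_j=0$ for $j<0$. For $k\le n$ and $\Gamma\in\Fc_k$ we have $\Qb^h_n(\Gamma)=\sE[u_{n-\tau(k)}/u_n;\Gamma]$. The overshoots $\tau(k)-k$ are tight because $m<\infty$. Hence
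\begin{equation}\label{eq:TV}
\sup_{\Gamma\in\Fc_k}\big|\Qb^h_n(\Gamma)-\sP(\Gamma)\big|\to0\qquad\text{as }n-k\to\infty .
\end{equation}
We let $\Qb^h_\infty$ be the path marginal of $\sP$.

Call $\sum_{i\le\tau}N_i$ the \emph{size} of the first piece. It has finite mean. Otherwise $n^{-1}\sum_{i\le n}N_i$ would tend to infinity $\sP$-almost surely, hence in $\Qb^h_n$-probability by \eqref{eq:dom}, which contradicts \eqref{eq:jensen}. The strong law of large numbers now gives $X_t/t\to v(h):=\sE[X_\tau]/m$ almost surely under $\sP$. By \eqref{eq:dom} this implies the convergence in Theorem \ref{t:LLN}.

Inequality \eqref{eq:defect} for another drift $h'$ reads
\[
\sE\big[\exp\big((h'-h)\cdot X_\tau-(F(h')-F(h))\tau\big)\big]\le1 .
\]
On $\{\tau=1\}$ the variable $X_\tau$ has a density, so Jensen's inequality is strict and
\begin{equation}\label{eq:subgrad}
F(h')>F(h)+(h'-h)\cdot v(h)\qquad\text{for all }h'\ne h .
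\end{equation}
Taking $h'=0$ gives $h\cdot v(h)>0$.

To pass to real times we use Kingman's lemma \cite{Ki63}: if $g$ is continuous on a half-line and $g(n\delta)$ converges as $n\to\infty$ for every $\delta>0$, then $g(t)$ converges as $t\to\infty$. Brownian scaling preserves our assumptions, so the results above hold along every progression $t=n\delta$.

It remains to check continuity in $t$. For a two-sided Brownian motion, $E[\Phi_{t+s}-\Phi_t]=E[\Phi[-t,s]-\Phi[-t,0]]$, which is non-increasing in $t$. So $E[\Phi_t]$ is concave, and the increasing process $\Phi$ is almost surely continuous at each fixed $t>0$. By dominated convergence the following are continuous in $t$:
\begin{itemize}
\item $e^{-tF(h)}Z_t(h)$;
\item $\Qb^h_t(\Gamma)$ for $\Gamma\in\Fc_s$, and the distance of $\Qb^h_t$ from a fixed law in total variation on $\Fc_s$;
\item the $\Qb^h_t$-expectation of a bounded continuous functional of the rescaled path.
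\end{itemize}
Kingman's lemma shows that the limits do not depend on $\delta$ and hold along real $t$.\qed

\subsection{Proof of Theorem \ref{t:CLT}}
Call $x\cdot h/|h|$ the \emph{height} of $x$. Let $Y_t$ be the height of $X_t$ and $H=\max_{t\le\tau}Y_t$.

\begin{proposition}\label{p:height}
Under the assumptions of Theorem \ref{t:CLT}, $\sE[e^{\varepsilon H}]<\infty$ for some $\varepsilon>0$.
\end{proposition}

We have $\sP(\tau=n)\le\sP(H>\ell)+e^{|h|\ell}Z_n(0)$. Take for $\ell$ a small multiple of $n^{1/3}$. Then \eqref{eq:Z0} gives $\sP(\tau=n)\le Ce^{-cn^{1/3}}$. Furthermore
\[
\sP\Big(\max_{t\le\tau}|X_t|>r\Big)\le\sP(\tau>\sqrt r)+\sum_{n\le\sqrt r}E\Big[e^{h\cdot X_n};\max_{t\le n}|X_t|>r\Big],
\]
and the sum is at most $Ce^{-r}$. So the duration and the diameter of a piece have all moments.

Donsker's theorem for the i.i.d.\ copies of $X_\tau-\tau v(h)$ and a time change give the invariance principle under $\sP$, with covariance $\operatorname{Cov}(X_\tau-\tau v(h))/m$. This matrix is positive definite because $X_\tau$ has a density on $\{\tau=1\}$. We transfer the result to $\Qb^h_n$ by \eqref{eq:TV} with $k=n-\lfloor\sqrt n\rfloor$; the oscillation on $[k,n]$ is negligible by \eqref{eq:dom}. Real times follow from Kingman's lemma as before.\qed

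\subsection{Proof of Theorems \ref{t:order} and \ref{t:sharp}}
\begin{proposition}\label{p:cont}
Let $h\in\Dc$ and let $h_p\notin K$ converge to $h$. Then a subsequence of $v(h_p)$ converges to $\theta v(h)$ for some $\theta\in(0,1]$. If $h\notin K$, then $\theta=1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:order}]
(i) By \eqref{eq:subgrad} and Proposition \ref{p:cont}, $v$ is a continuous choice of subgradients of $F$ outside $K$. So $F$ is $C^1$ there and $\nabla F=v$. Let $h\in\partial K$. Subgradients are monotone, so $h\cdot v(sh)\ge h\cdot v(h)>0$ for $s>1$. This forces $\theta=1$ along any sequence $h_p=s_ph$ with $s_p\downarrow1$, and hence $v(sh)\to v(h)$.

By \eqref{eq:subgrad}, $(h'-h)\cdot v(h)<0$ for $h'\in K\setminus\{h\}$, so $K$ is strictly convex. Let $e$ be any unit outer normal at $h$, and let $h_\varepsilon$ maximize $e\cdot h'$ over $\{F\le\varepsilon\}$. Then $v(h_\varepsilon)$ is a positive multiple of $e$, and $h_\varepsilon\to h$ as $\varepsilon\downarrow0$ by strict convexity. Proposition \ref{p:cont} gives $e=v(h)/|v(h)|$. A convex body with a unique normal at each boundary point has $C^1$ boundary.

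(ii) Almost every shape has a point $x_W$ with no neighbourhood on which $W$ is integrable. Brownian local time is continuous, and positive in the interior of the range. So $\int_0^tW(X_s-y)ds=\infty$ whenever $y+x_W$ lies in that interior. Together with (H) this gives, for every $r$,
\begin{equation}\label{eq:sandwich}
\nu C_t\le\Phi_t\le\nu C_t+2\nu\mu[R\vee r]+\nu t\int_{|x|>r}w(|x|)\,dx .
\end{equation}
The formula for $F$ follows from \eqref{eq:EL}, and the bound on $Z_t$ from Theorem \ref{t:KS}. Since $F'(\pm\nu)=0$, the exponential Chebyshev inequality gives $X_t/t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
The right inequality in \eqref{eq:sandwich} remains true and gives the lower bound. Let $T_x$ be the hitting time of $x>0$. The function $u(x)=1+x^2$ satisfies $\frac12u''\le Wu$, so $E[\exp(-\int_0^{T_x}W(X_s)ds)]\le(1+x^2)^{-1}$. By H\"older's inequality, for $\lambda>0$,
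\[
E\Big[e^{-\int_0^{T_x}(\lambda+W(X_s))ds}\Big]\le(1+x^2)^{-3/4}\,E\big[e^{-4\lambda T_x}\big]^{1/4}=(1+x^2)^{-3/4}e^{-x\sqrt{\lambda/2}} .
\]
Let $y_1<\dots<y_k$ be the Poisson points in $(0,L)$ and $y_{k+1}=L$. Between $T_{y_i}$ and $T_{y_{i+1}}$ keep only the obstacle at $y_i$, and integrate over the $k$ gaps. Since $\int_0^\infty(1+x^2)^{-3/4}dx\le3$,
\[
\Eb E\Big[e^{-\int_0^{T_L}(\lambda+V(X_s))ds}\Big]\le e^{-(\nu+\sqrt{\lambda/2})L}\sum_{k\ge0}(3\nu)^k .
\]
For $h\ge0$ we have $e^{hX_t}\le1+\int_0^\infty he^{hL}1_{\{T_L\le t\}}dL$. So $e^{-\lambda t}Z_t(h)$ is bounded if $h<\nu+\sqrt{\lambda/2}$. By symmetry this gives the upper bound.
\end{proof}

\section{Proof of Propositions \ref{p:rec} and \ref{p:cont}}\label{s:stat}
We construct a stationary path which has non-zero mean velocity and relative entropy $o(k)$ with respect to $\sM_k$. The first property forces a positive density of cuts. By the second, such a density cannot be exponentially unlikely under $\sM_k$.

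\subsection{Long loops}
Call an integer $n$ a \emph{record} for $h$ if $Z_n(h)\ge Z_k(h)$ for $k=0,\dots,n$. If $h\notin K$ there are infinitely many records. At a record $Z_n(h)\ge1$. Apply \eqref{eq:jensen} with $g=N_1$, and then with $g=\theta N_1 1_{\{N_1>s\}}$ for large $\theta$. Uniformly over bounded sets of drifts and their records, we get
\begin{equation}\label{eq:UI}
\frac1n\,\Qb^h_n\Big[\sum_{i\le n}N_i\Big]\le C,\qquad \frac1n\,\Qb^h_n\Big[\sum_{i\le n}N_i1_{\{N_i>s\}}\Big]\to0\quad\text{as }s\to\infty .
\end{equation}

\begin{lemma}\label{l:loop}
Let $n$ be a record for $h$, let $0\le i<j\le n$, and let $G\ge0$ be a function of $\xi_{i+1},\dots,\xi_{j-1}$. For every $r>0$ there is $C_r$, independent of $h,n,i,j,G$, such that
\[
\Qb^h_n\big[G;|X_j-X_i|\le r\big]\le C_r\,E\big[G;|X_j-X_i|\le r+1\big].
\]
\end{lemma}
\begin{proof}
Put $\Gamma(x)=E\big[\exp\big(h\cdot X_n-\Phi([0,i]\cup[j,n])\big)\,\big|\,X_j-X_i=x\big]$. By Jensen's inequality the standard Gaussian density at any point is at most $C$ times its integral over the unit ball around that point. We apply this to the increment $X_j-X_{j-1}$ and use the monotonicity of $\Phi$. This gives
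\[
Z_n(h)\,\Qb^h_n\big[G;|X_j-X_i|\le r\big]\le C\,E\big[G;|X_j-X_i|\le r+1\big]\int_{B_r}\Gamma(x)\,dx .
\]
Now replace the steps $i+1,\dots,j$ by a single one. For $n'=n-(j-i)+1$, subadditivity gives
\[
Z_{n'}(h)\ge E\big[\Gamma(X_1)e^{-\Phi_1}\big]\ge c_r\int_{B_r}\Gamma(x)\,dx ,
\]
because $\Phi_1$ is bounded on paths which stay in $B_{r+1}$. Finally $Z_{n'}(h)\le Z_n(h)$.
\end{proof}

\begin{lemma}\label{l:local}
For each bounded set of drifts there are $\varepsilon_k\to0$ such that, for every record $n\ge k$,
\[
\frac1k\sum_{i=0}^{n-k}\Qb^h_n\big[\Phi[i,i+k]\big]\le\Qb^h_n[\Phi_n]+\varepsilon_kn .
\]
\end{lemma}
\begin{proof}
Let $W^r=W1_{B_r}$ if $W\in\Wc_r$ and $W^r=0$ otherwise. Define $\Phi^r$ and $b^r_{ij}$ with $W^r$ in place of $W$. As in \eqref{eq:step}, on any integer interval $0\le\Phi-\Phi^r\le\eta_r\sum N_i$, where the sum is over the steps of the interval and $\eta_r\to0$.

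Split $[0,n]$ at the points of a residue class modulo $k$. By \eqref{eq:expand}, the sum of $\Phi^r$ over the resulting intervals exceeds $\Phi^r_n$ by the sum of $b^r_{ij}$ over pairs of steps in different intervals. Averaging over the $k$ classes gives
\begin{equation}\label{eq:avg}
\frac1k\sum_{i=0}^{n-k}\Phi[i,i+k]\le\Phi_n+\eta_r\sum_{i\le n}N_i+\sum_{i<j\le n}\Big(1\wedge\frac{j-i}k\Big)b^r_{ij}.
\end{equation}
We have $\sum_jb^r_{ij}\le\Phi[i-1,i]\le CN_i$, and likewise $\sum_ib^r_{ij}\le CN_j$. So the pairs with $N_i\vee N_j>s$ contribute at most $C\sum_iN_i1_{\{N_i>s\}}$.

Put $r'=2r+4s$. If $N_i\vee N_j\le s$, then $b^r_{ij}$ vanishes unless $|X_{j-1}-X_i|\le r'$, and only centres in $B(X_i,r')$ contribute to it. For $l=j-i\ge2$, Lemma \ref{l:loop} applied to the times $i$ and $j-1$ gives
\[
\Qb^h_n\big[b^r_{ij};N_i\vee N_j\le s\big]\le\gamma_l:=C_{r'}\int_{B_{r'}\times\Wc_r}E\Big[e^{-\int_0^{l-2}W^r(X_t-y)dt};|X_{l-1}|\le r'+1\Big]\,d\Lambda .
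\]
For $l=1$ the same bound holds with $\gamma_1=Cs$. A particle in $B_{r'+1}$ is killed within one unit of time by $W^r(\cdot-y)$ with a probability which is bounded below, uniformly in $(y,W)\in B_{r'}\times\Wc_r$. So the number of its visits to $B_{r'+1}$ at integer times has a geometric tail, and $\sum_l\gamma_l<\infty$. Therefore $\sum_l(1\wedge l/k)\gamma_l\to0$ as $k\to\infty$. Take expectations in \eqref{eq:avg} and use \eqref{eq:UI}, choosing first $r$ and $s$ and then $k$ large.
\end{proof}

\subsection{The stationary limit}
In dimensions one and two we need an additional input.

\begin{proposition}\label{p:low}
Let $d\le2$ and let the model be non-exceptional. There is $c_*>0$ such that $F(e^{-s}h)\le(F(h)-c_*s)_+$ for all $h\in\Rb^d$ and $s>0$.
\end{proposition}

Let $h\in\Dc$ and let $h_p\notin K$ converge to $h$. Choose records $n_p\ge p$ for $h_p$ so large that $n_p^{-1}\log Z_{n_p}(h_p)\ge F(h_p)-1/p$, and write $Q_p=\Qb^{h_p}_{n_p}$. In the situation of Proposition \ref{p:low} we also require
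\begin{equation}\label{eq:speed}
Q_p[h_p\cdot X_{n_p}]\ge c_*n_p/2 .
\end{equation}
This holds for all large records. Indeed $F(h_p)-F(e^{-s}h_p)\ge c_*s$ for small $s$, and by convexity
\[
(1-e^{-s})\,\Qb^{h_p}_n[h_p\cdot X_n]\ge\log Z_n(h_p)-\log Z_n(e^{-s}h_p).
\]
We write $\Hc(\cdot|\cdot)$ for relative entropy.

\begin{lemma}\label{l:limit}
There is a stationary law $\sQ$ of steps $(\xi_i)_{i\in\mathbb Z}$, with marginals $\sQ_k$ on $k$ steps, such that $\sQ[N_1]<\infty$, the vector $\sQ[X_1]$ is a limit point of $Q_p[X_{n_p}]/n_p$, and
\begin{equation}\label{eq:opt}
\Hc(\sQ_k|P)+\sQ[\Phi_k]\le k\big(h\cdot\sQ[X_1]-F(h)+\varepsilon_k\big).
\end{equation}
Moreover $h\cdot\sQ[X_1]>0$.
\end{lemma}
\begin{proof}
Let $Q_{p,k}$ be the law of $(\xi_{i+1},\dots,\xi_{i+k})$ under $Q_p$, averaged over $i=0,\dots,n_p-k$. Relative entropy is convex, and it is superadditive with respect to a product measure. Hence
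\[
\frac{n_p-k+1}k\,\Hc(Q_{p,k}|P)\le\Hc(Q_p|P)=Q_p[h_p\cdot X_{n_p}-\Phi_{n_p}]-\log Z_{n_p}(h_p).
\]
Adding the inequality of Lemma \ref{l:local} gives
\[
\frac{n_p-k+1}{kn_p}\Big(\Hc(Q_{p,k}|P)+Q_{p,k}[\Phi_k]\Big)\le\frac{Q_p[h_p\cdot X_{n_p}]}{n_p}-F(h_p)+\frac1p+\varepsilon_k .
\]
The right side is bounded by \eqref{eq:UI}. So for each $k$ the densities $dQ_{p,k}/dP$ are uniformly integrable. Along a subsequence they converge weakly in $L^1(P)$ for every $k$. The limits are consistent and shift invariant, and they define $\sQ$. Both terms on the left are lower semicontinuous under this convergence. By \eqref{eq:UI}, $\sQ[N_1]<\infty$ and $Q_p[X_{n_p}]/n_p\to\sQ[X_1]$. This proves \eqref{eq:opt}.

The last claim follows from \eqref{eq:opt} if $F(h)>0$, and from \eqref{eq:speed} if $d\le2$ and $h\in\partial K$. Let $d\ge3$ and suppose that $h\cdot\sQ[X_1]\le0$. Then $\Hc(\sQ_k|P)=o(k)$, so $\sQ=P$ by superadditivity, and \eqref{eq:opt} gives $E[\Phi_k]=o(k)$. For a standard shape let $L_y=\int_0^k((1\wedge W)1_{B_A})(X_s-y)ds$. Then $\int L_ydy\ge ck$, and $E\int L_y^2dy\le Ck$ by transience. Since $1-e^{-L}\ge\varepsilon L-\varepsilon^2L^2$ for $0<\varepsilon\le1$, we get $E[\Phi_k]\ge ck$, a contradiction.
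\end{proof}

We extend $\sQ$ to configurations by drawing the bonds given the two-sided path. Bonds among the steps $1,\dots,k$ have the same conditional law under $\sQ$ as under $\sM_k$. So \eqref{eq:opt} says that $\Hc(\sQ_k|\sM_k)\le k\varepsilon_k$. As $\sM_k$ has mass at most one, the entropy inequality gives $\sQ(\Gamma)\log(1/\sM_k(\Gamma))\le k\varepsilon_k+\log2$. Hence, for events $\Gamma_k$ depending on the configuration restricted to the steps $1,\dots,k$,
\begin{equation}\label{eq:transfer}
\limsup_{k\to\infty}k^{-1}\log\sM_k(\Gamma_k)<0\quad\Longrightarrow\quad\sQ(\Gamma_k)\to0 .
\end{equation}

\subsection{Proof of Proposition \ref{p:rec}}
Take $h_p=(1+1/p)h$. By the ergodic theorem $X_t/t$ converges $\sQ$-almost surely, as $t\to\pm\infty$, to a shift invariant vector $\sv$ with $\sQ[\sv]=\sQ[X_1]\ne0$. Given the path, $k$ is a cut with probability $e^{-I_k}$, where $I_k=\sum_{i\le k<j}b_{ij}$.

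\begin{lemma}\label{l:overlap}
Almost surely on $\{\sv\ne0\}$ we have $I_0<\infty$.
\end{lemma}
\begin{proof}
Summing the definition of $b_{ij}$ gives $I_0=\int\pi_-\pi_+\,d\Lambda$, where
\[
\pi_\pm=1-\exp\Big(-\int_0^\infty W(X_{\pm t}-y)\,dt\Big).
\]
In this proof constants may depend on the path but not on $W$. For $s,t\ge0$ and $n\ge1$ we have
\[
|X_t-X_{-s}|\ge2c(s+t)-C,\qquad|X_{\pm t}|\le C(1+t),\qquad\sum_{|i|\le n}N_i\le Cn .
\]
Fix $W$. Choose an integer $t_R\le C(1+R)$ such that $|X_t-X_{-s}|>c(s+t)+2R$ whenever $s+t\ge t_R$. Let $S_\pm$ and $S_0$ be the $R$-neighbourhoods of the two half-paths and of $X[-t_R,t_R]$. Put $q_\pm(y)=\int_0^\infty w(|X_{\pm t}-y|)dt$. Then $S_-\cap S_+\subset S_0$, and $\pi_\pm\le q_\pm$ outside $S_\pm$. Hence
\[
\pi_-\pi_+\le1_{S_0}+1_{S_-\setminus S_0}\,q_++1_{S_+\setminus S_0}\,q_-+q_-q_+ .
\]
We integrate each term over $y$. First, $|S_0|\le C(1+R)^d$.

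Next, if $i\ge t_R$ and $y$ is within distance $R$ of $X[-i-1,-i]$, then $q_+(y)\le U_i:=\int_i^\infty w(ct)dt$. The $U_i$ decrease, and they are summable since $\int rw(r)dr<\infty$. Summation by parts bounds the integral of the second term by $|B_{R+1}|\sum_iN_{-i}U_i\le C(1+R)^d$. The third term is treated in the same way.

Finally $\int w(|x-y|)w(|y|)dy\le2\|w\|w(|x|/2)$, so that
\[
\int q_-q_+\,dy\le C\int_0^\infty\!\!\int_0^\infty w\big((c(s+t)-C)_+\big)\,ds\,dt<\infty .
\]
Thus $I_0\le C\mu[(1+R)^d]<\infty$.
\end{proof}

It follows that $\delta:=\sQ(0\text{ is a cut})>0$. Let $\Gamma_k$ be the event that the configuration restricted to the steps $1,\dots,k$ consists of at least $\delta k/2$ pieces. Restriction can only create cuts, so $\sQ(\Gamma_k)\ge\delta/2$. On the other hand, by \eqref{eq:sup} and \eqref{eq:defect}, for every $\theta>0$
\[
\sM_k(\Gamma_k)\le e^{\theta k}\hat f(\theta)^{\delta k/2},\qquad\hat f(\theta)=\sum_nf_ne^{-\theta n}.
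\]
If $\sum f_n<1$ or $\sum nf_n=\infty$, then $\theta^{-1}\log\hat f(\theta)\to-\infty$ as $\theta\downarrow0$. Then $\sM_k(\Gamma_k)$ decays exponentially, which contradicts \eqref{eq:transfer}.\qed

\subsection{Proof of Proposition \ref{p:cont}}
The results of section \ref{ss:main} are now available. By Theorem \ref{t:LLN} and \eqref{eq:UI} we can take the records $n_p$ so large that $|Q_p[X_{n_p}]/n_p-v(h_p)|\le1/p$. Let $\sQ$ be given by Lemma \ref{l:limit} and define $\sv$ as above. Then $\sQ[\sv]\ne0$ is a limit point of $v(h_p)$. If $h\notin K$, then $\sM_k(h\cdot X_k\le kF(h)/2)\le e^{-kF(h)/2}$, so $\sv\ne0$ almost surely by \eqref{eq:transfer}. It therefore suffices to show that $\sv=v(h)$ almost surely on $\{\sv\ne0\}$.

On this event $\liminf I_k<\infty$ as $k\to\pm\infty$, by Lemma \ref{l:overlap} and Poincar\'e recurrence. Given the path, the event that there are infinitely many cuts in a given direction thus has positive probability. It is a tail event of the bonds, so it has probability one. Hence on $\{\sv\ne0\}$ every step lies in a finite piece.

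For a piece let $D$ be its displacement minus $v(h)$ times its duration. Under $\mathsf f$ it has mean zero, and $|D|$ is at most $C$ times the size. Let $D^s_k$ be the sum of $D$ over the pieces of size at most $s$ in the configuration restricted to $1,\dots,k$. Fix $\varepsilon>0$. For all large $s$, Hoeffding's inequality and a union bound over the number of pieces show that $\sM_k(|D^s_k|>\varepsilon k)$ decays exponentially. So $\sQ(|D^s_k|>\varepsilon k)\to0$ by \eqref{eq:transfer}.

The remaining pieces lie in pieces of the two-sided configuration of size greater than $s$. Let $E_s$ be the event that step $1$ lies in such a piece. The ergodic theorem gives
\[
\sQ\big[|\sv-v(h)|;\sv\ne0\big]\le\varepsilon+C\,\sQ\big[N_1;E_s,\ \sv\ne0\big].
\]
Let $s\to\infty$ and then $\varepsilon\to0$.\qed

\section{The function $F$ in dimensions one and two}\label{s:low}
This section proves Proposition \ref{p:low} and uses only section \ref{ss:elem}.

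\subsection{A differential inequality}
For $n\ge1$ let $V^n=V\wedge n$ if $d=2$. If $d=1$ let $V^n=V_0+V_1\wedge n$, where $V_1$ is the potential of the non-standard obstacles. In both cases $1\wedge V_0\le V^n\uparrow V$. For $L\ge1$ and $\lambda>0$ put
\[
\chi(h,\lambda)=\int_0^\infty\Eb E\Big[e^{h\cdot X_t-\int_0^t(\lambda+V^n(X_s))ds};|X_t|\le L\Big]\,dt .
\]
Let $\langle\cdot\rangle$ be the corresponding normalized average over $t$, the obstacles and the path. We show below that, with $C$ independent of $n,L,h,\lambda$,
\begin{equation}\label{eq:time}
\langle t\rangle\le C\langle\Ac_t\rangle+1/\lambda .
\end{equation}
Jensen's inequality and Lemma \ref{l:animal} give
\[
\langle c\Ac_t-h\cdot X_t\rangle\le\log\big\langle e^{c\Ac_t-h\cdot X_t}\big\rangle\le\log\frac C{\lambda\chi(h,\lambda)} .
\]
The function $\chi$ is locally bounded below, uniformly in $n$ and $L$. So there is $c_*>0$ such that $c_*\langle t\rangle-\langle h\cdot X_t\rangle$ is locally bounded above on $\Rb^d\times(0,\infty)$, uniformly in $n$ and $L$. This quantity is the derivative of $\log\chi$ along the curves $s\mapsto(e^{-s}h,\lambda-c_*s)$. Integrate it, let $n\to\infty$, and then let $L\to\infty$. For $\lambda>c_*s$ we obtain
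\[
\int_0^\infty e^{-(\lambda-c_*s)t}Z_t(e^{-s}h)\,dt\le C(h,\lambda,s)\int_0^\infty e^{-\lambda t}Z_t(h)\,dt .
\]
Hence $F(e^{-s}h)\le\lambda-c_*s$ whenever $\lambda>F(h)\vee c_*s$. This is Proposition \ref{p:low}.

It remains to prove \eqref{eq:time}. Put $U=\lambda+V^n$, $G=(U-\frac12\Delta)^{-1}$ and
\[
\Ec(\varphi,\psi)=\int\big(\tfrac12\nabla\varphi\cdot\nabla\psi+U\varphi\psi\big),\qquad\Ec(\varphi)=\Ec(\varphi,\varphi).
\]

\subsection{Proof of \eqref{eq:time} for $d=2$}
Fix the obstacles and a block $\Bc$ consisting of $\#\Bc$ cells. Let $\rho_1,\rho_2\ge0$ be bounded with compact support, and put $g_i=G\rho_i$. For $s>0$ define
\[
\varphi_s=(sg_1)\wedge(g_2/s)=sg_1-(sg_1-g_2/s)_+=g_2/s-(g_2/s-sg_1)_+ .
\]
Expand $\Ec(\varphi_s,\varphi_s)$, using one of the last two expressions in each argument. We have $\Ec(g_i,\psi)=\int\rho_i\psi\ge0$ for $\psi\ge0$, and the two positive parts are $\Ec$-orthogonal. Hence $\Ec(\varphi_s)\le\Ec(g_1,g_2)$. A direct computation gives, at every point,
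\begin{equation}\label{eq:slice}
\int_0^\infty\varphi_s^2\,\frac{ds}s=g_1g_2,\qquad\int_0^\infty\varphi_s^4\,\frac{ds}s=\tfrac12(g_1g_2)^2 .
\end{equation}

Let $\zeta=(1-\operatorname{dist}(\cdot,\Bc)/\ell_0)_+$. Its gradient is supported in cells which are occupied or adjacent to an occupied cell. On the $3\times3$ square around an occupied cell we have $U\ge1/A$ on a set of area at least $1/A$. By the Poincar\'e inequality, $\int\varphi^2\le C\int(|\nabla\varphi|^2+U\varphi^2)$ on such a square. These squares have bounded overlap, so $\int|\nabla(\zeta\varphi)|^2\le C\Ec(\varphi)$ for all $\varphi\in H^1(\Rb^2)$.

Ladyzhenskaya's inequality $\int\psi^4\le C\int|\nabla\psi|^2\int\psi^2$ now gives $\int\zeta^4\varphi_s^4\le C\Ec(g_1,g_2)\int\zeta^2\varphi_s^2$. We integrate this against $ds/s$ and use \eqref{eq:slice}. Together with the Cauchy--Schwarz inequality this yields
\[
\Big(\int\zeta^2g_1g_2\Big)^2\le C\,\#\Bc\int\zeta^4(g_1g_2)^2\le C\,\#\Bc\;\Ec(g_1,g_2)\int\zeta^2g_1g_2 .
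\]
Therefore $\int\rho_1G(1_\Bc g_2)\le C\,\#\Bc\int\rho_1g_2$. As $\rho_1$ is arbitrary, the continuous functions involved satisfy $G(1_\Bc g_2)\le C\,\#\Bc\;g_2$ everywhere.

Take $\rho_2(x)=e^{h\cdot x}1_{B_L}(x)$ and let $\sigma$ be the hitting time of $\Bc$. By the strong Markov property
\begin{align*}
\int_0^\infty E\Big[e^{-\int_0^tU}\rho_2(X_t)\int_0^t1_\Bc(X_s)ds\Big]dt&=E\Big[e^{-\int_0^\sigma U}G(1_\Bc g_2)(X_\sigma)\Big]\\
&\le C\,\#\Bc\int_0^\infty E\Big[e^{-\int_0^tU}\rho_2(X_t);\sigma\le t\Big]dt .
\end{align*}
Summing over blocks and averaging over the obstacles gives $\langle t\rangle\le C\langle\Ac_t\rangle$.\qed

\subsection{Proof of \eqref{eq:time} for $d=1$}
Here $U$ is locally integrable, since $\Eb V_0\le\nu A$. Let $g=g_U$ be the kernel of $G$. We use two classical facts, which also hold when point masses are added to $U$. First, $g(x,y)=\psi_+(x\wedge y)\psi_-(x\vee y)$, where $\psi_+$ grows and $\psi_-$ decays at rate at least $\sqrt{2\lambda}$. Hence, if $\delta(z)$ is the distance from $z$ to the interval between $0$ and $x$,
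\begin{equation}\label{eq:3G}
\frac{g(0,z)g(z,x)}{g(0,x)}\le g(z,z)\,e^{-2\sqrt{2\lambda}\,\delta(z)} .
\end{equation}
The left side is the mean occupation density at $z$ of the weighted paths from $0$ to $x$. Second, $g(z,z)=\sup_\varphi\varphi(z)^2/\Ec(\varphi)$. This gives $g(z,z)\le(2\lambda)^{-1/2}$ and
\begin{equation}\label{eq:diag}
g(z,z)\le2g(y,y)+4|z-y|,\qquad g(y,y)\le C\ \text{ if a standard obstacle is centred at }y .
\end{equation}

We claim that inserting a standard obstacle $(y,W)$ costs little:
\begin{equation}\label{eq:insert}
g_{U+W(\cdot-y)}(0,x)\ge\frac{c\,g_U(0,x)}{1+g_U(y,y)} .
\end{equation}
To see this, first add a unit point mass at $y$ and let $\tilde g$ be the new kernel. By the resolvent identity and \eqref{eq:3G},
\[
\tilde g(0,x)=g(0,x)-\frac{g(0,y)g(y,x)}{1+g(y,y)}\ge\frac{g(0,x)}{1+g(y,y)} .
\]
Moreover $\tilde g(y,y)\le1$, so $\tilde g(z,z)\le2+4|z-y|$. By Jensen's inequality and \eqref{eq:3G}, adding $W(\cdot-y)$ multiplies $\tilde g(0,x)$ by at least $\exp(-\int W(z)(2+4|z|)dz)\ge e^{-4A}$. Removing the point mass again increases the kernel. This proves \eqref{eq:insert}.

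Fix $x$ and $z$. Let $\nu_0$ be the intensity of the standard obstacles, and let $D$ be the distance from $z$ to the first standard centre on its right. Let $r\ge M\ge1$ and $k=\lfloor r/M\rfloor$. Condition on the collection $\omega'$ of all obstacles except the standard ones centred in $[z,z+r]$, and suppose that $\omega'$ has a standard centre in $(z+r,z+2r]$. If $g'$ is the kernel for $\omega'$, then
\[
\Eb[g(0,x);D>r\,|\,\omega']=e^{-\nu_0r}g'(0,x).
\]
Now insert, in this order, $k$ standard obstacles with $y_1-z\in[0,M]$ and $y_{i+1}-y_i\in[0,M]$. By \eqref{eq:diag} and \eqref{eq:insert}, the first multiplies the kernel by at least $c/r$, and the $(i+1)$-st by at least $c/(1+y_{i+1}-y_i)$. Integrating over the positions gives
\[
\Eb[g(0,x)\,|\,\omega']\ge e^{-\nu_0r}g'(0,x)\,\frac{c\nu_0}r\,\big(c\nu_0\log(1+M)\big)^{k-1}.
\]
Choose $M$ such that $c\nu_0\log(1+M)\ge2$. Then
\[
\Eb[g(0,x);r<D\le2r]\le Cr2^{-r/M}\,\Eb[g(0,x)].
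\]
Since $g(z,z)\le C(1+D)$, a sum over dyadic $r$ gives $\Eb[g(0,x)g(z,z)]\le C\,\Eb[g(0,x)]$. We use this in \eqref{eq:3G} for $z$ between $0$ and $x$, and we use $g(z,z)\le(2\lambda)^{-1/2}$ for the other $z$. The result is
\[
\Eb\int g(0,z)g(z,x)\,dz\le\big(C|x|+1/\lambda\big)\,\Eb[g(0,x)].
\]
Integration against $e^{hx}1_{\{|x|\le L\}}dx$ gives $\langle t\rangle\le C\langle|X_t|\rangle+1/\lambda$, which implies \eqref{eq:time}.\qed

\section{The height of a piece}\label{s:height}
We prove Proposition \ref{p:height}. Here $d\ge2$, and we take $A$ so large that all shapes vanish outside $B_A$. Let $T_\ell$ be the first time at height $\ell$. The cut points under $\sP$ form a random walk whose height has positive mean. Hence
\begin{equation}\label{eq:visits}
\sum_{k\ge0}\sM_k\big(Y_k\in[s,s+1]\big)\le C\qquad\text{for all }s\in\Rb .
\end{equation}
Decomposing at the integer part of $T_s$, we deduce for all $s\ge0$ that
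\begin{equation}\label{eq:cross}
E\big[e^{|h|s-T_sF(h)-\Phi_{T_s}}\big]\le\sum_{k\ge0}\sM_k\big[2e^{|h|(s-Y_k)-(s-Y_k)^2/2};Y_k\le s\big]\le C .
\end{equation}

\subsection{Survival in a thinned slab}
Fix $\ell,j>0$. Let $S$ be the set of obstacles whose centre has height in $(\ell-j+A,\ell+2A)$. Let $\vartheta:S\to[0,1]$ equal $1$ at heights above $\ell+A$, and define $\Phi'$ like $\Phi$ with $1_S\vartheta\Lambda$ in place of $\Lambda$. We call $\int_S(1-\vartheta)d\Lambda$ the \emph{missing mass}.

Start a Brownian motion at a point $x$ of height $\ell-\delta$, where $\delta>0$. Let $\sigma_1=T_{\ell+6A}$, and let $\sigma_{i+1}$ be the first time at height $\ell+6A$ after the first visit to height $\ell+3A$ following $\sigma_i$. Let $\beta$ be the first time at height at most $\ell-j+2A$.

\begin{lemma}\label{l:slab}
The following bounds hold uniformly in $\ell,j,\vartheta,x$.

\textup{(i)} $E_x[e^{-\Phi'_{\sigma_i}}]\le C\exp(-ci^{1/(d+1)})$.

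\textup{(ii)} Fix $\kappa>0$. If $\delta\le j/2$ and the missing mass is at most $\kappa j$, then $E_x[e^{-\Phi'_\beta}]\le Ce^{-cj}$.
\end{lemma}
\begin{proof}
The quantity $e^{-\Phi'_t}$ is the probability that the path survives up to time $t$ in a Poisson cloud with intensity $1_S\vartheta\Lambda$. Given the path and survival, the cloud is again Poisson, and its intensity has lost total mass $\Phi'_t$.

(i) Let $s\ge1$ and suppose that $\Phi'_{\sigma_i}\le s$. Since $d\ge2$, the standard obstacles with height in $(\ell+A,\ell+2A)$ and within distance $Cs$ of $X_{\sigma_i}$ still have intensity of mass at least one. Such an obstacle kills the particle before $\sigma_{i+1}$ with probability at least $cs^{-d}$. Indeed, by the Poisson kernel of the half-space, this bounds the probability to reach height $\ell+3A$ within distance $A$ of the point above the centre. From there the particle comes within distance $2A$ of the centre before $\sigma_{i+1}$ with probability at least $c$, and (K) applies. By induction
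\[
E_x\big[e^{-\Phi'_{\sigma_i}}\big]\le e^{-s}+E_x\big[e^{-\Phi'_{\sigma_i}};\Phi'_{\sigma_i}\le s\big]\le e^{-s}+(1-cs^{-d})^{i-1}.
\]
Take $s=i^{1/(d+1)}$.

(ii) Let $M\ge16A$. For large $j$ there are at least $j/(4M)$ disjoint layers of thickness $M$ between the heights $\ell-j+2A$ and $\ell-j/2$. At least half of them have missing mass at most $8\kappa M$. When the particle first reaches the middle of such a layer, the standard obstacles within distance $M/4$ have intensity of mass at least $cM^d-8\kappa M$. Fix $M$ such that this is at least one. By (K) these obstacles kill the particle with probability at least $c$ before it has moved a distance $M/2$. Different layers involve disjoint sets of obstacles and disjoint time intervals before $\beta$. The strong Markov property gives the claim.
\end{proof}

Since $P_x(T_\ell\le1)\le2e^{-\delta^2/2}$, H\"older's inequality with three equal exponents and (i) give
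\begin{equation}\label{eq:Xi}
\Xi:=e^{|h|(\delta+6A)}\sum_{i\ge1}E_x\big[e^{-\Phi'_{\sigma_i}};T_\ell\le1,\ \beta\le\sigma_i\big]\le Ce^{-2\delta}\,E_x\big[e^{-\Phi'_\beta}\big]^{1/3}.
\end{equation}
Put $\kappa=|h|+1$. Then always $\Xi\le Ce^{-\delta}$. If the missing mass is at most $\kappa j$, then $\Xi\le Ce^{-\delta-cj}$: use (ii) when $\delta\le j/2$, and the factor $e^{-2\delta}$ otherwise.

\subsection{Proof of Proposition \ref{p:height}}
We bound $\sM_n(H>\ell,\,Y_n>\ell+6A)$ for $\ell>0$. On this event define the integer $k$ by $k<T_\ell\le k+1$. Then $k<\tau$. Let $a$ be the duration of the first piece of the configuration restricted to the steps $1,\dots,k$, with $a=0$ if $k=0$. Put
\[
H_1=\max_{t\le a}Y_t,\qquad j=\ell-H_1>0,\qquad\delta=\ell-Y_k>0 .
\]
If $a\ge1$, then $a$ is not a cut of the full configuration. So an open bond joins one of the first $a$ steps to a step after time $k$, and these two steps come within distance $2A$ of each other. Hence at some time in $[k,n]$ the height is at most $H_1+2A=\ell-j+2A$. This is trivially true for $k=0$ as well. Having recorded this property of the path, we sum out all bonds which involve a step after time $k$.

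The first $k$ steps carry the weight $\mathsf f\otimes\sM_{k-a}$, with no factor $\mathsf f$ if $k=0$. Given these steps, the rest of the path has density
\[
\exp\big(h\cdot(X_n-X_k)-(n-k)F(h)-(\Phi_n-\Phi_k)\big).
\]
Obstacles in $S$ do not meet $X[0,a]$. For them put $\vartheta=\exp(-\int_a^kW(X_t-y)dt)$, which equals $1$ at heights above $\ell+A$. Define $\sigma_i$ and $\beta$ for the path after time $k$, and let $i$ be the last index with $\sigma_i\le n$. After $\sigma_i$ the path stays above height $\ell+3A$, so it meets neither the obstacles in $S$ nor those meeting $X[0,k]$. Hence $\beta\le\sigma_i$ and
\[
\Phi_n-\Phi_k\ge\Phi'[k,\sigma_i]+\Phi[\sigma_i,n].
\]
Apply the strong Markov property at $\sigma_i$, and use \eqref{eq:sup} and $F\ge0$. The total weight of the path after time $k$ is then at most the quantity $\Xi$ of \eqref{eq:Xi}, with $x=X_k$.

Next we fix the first $a$ steps and sum over $k$ and over the steps $a+1,\dots,k$. By \eqref{eq:visits}, the terms with missing mass at most $\kappa j$ contribute at most $Ce^{-cj}$.

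For the other terms shift the origin to time $a$ and position $X_a$, and put $s=H_1-Y_a\ge0$. The path must pass height $s$ before it meets any obstacle in $S$. So its value of $\Phi$ is at least $\Phi_{T_s}+\kappa j$. Using $\Xi\le Ce^{-\delta}$, these terms contribute at most
\[
Ce^{(|h|-\kappa)j}\,E\Big[e^{|h|s-T_sF(h)-\Phi_{T_s}}\sum_{l\in\mathbb Z,\ T_s\le l<T_{s+j}}e^{-(s+j-Y_l)}\Big].
\]
By the gambler's ruin estimate, a one-dimensional Brownian motion spends on average at most $C(1+u)$ integer times at distance between $u$ and $u+1$ from a level before hitting it. So the conditional expectation of the sum given $\Fc_{T_s}$ is bounded. By \eqref{eq:cross} the whole expression is at most $Ce^{-j}$.

Finally we integrate over the first $a$ steps. For $a\ge1$ they have law $\mathsf f$, so $H_1$ has the law of $H$. For $a=0$ we have $j=\ell$. As $n\to\infty$,
\[
\sM_n(H>\ell)=\sE[u_{n-\tau};H>\ell]\to\sP(H>\ell)/m,\qquad\sM_n(Y_n\le\ell+6A)\to0 .
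\]
We conclude that
\[
\sP(H>\ell)\le Ce^{-c\ell}+C\,\sE\big[e^{-c(\ell-H)};H<\ell\big]\qquad\text{for all }\ell>0 .
\]
Multiply by $\varepsilon e^{\varepsilon\ell}$ with $\varepsilon<c$, and integrate over $\ell\in[0,L]$. For $\psi_L=\sE[e^{\varepsilon(H\wedge L)}]$ this gives
\[
\psi_L\le1+\frac{C\varepsilon}{c-\varepsilon}\,(1+\psi_L).
\]
For small $\varepsilon$ this bounds $\psi_L$ uniformly in $L$.\qed

\end{document}
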